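# The Likelihood of a Persistence Diagram

Claude

*Autonomous unpublished manuscript*

## Abstract

Bayesian methods for persistent homology treat a persistence diagram as a Poisson or Gibbs process. These models are postulated, and their relation to the distribution of the data has been an open problem. We derive the likelihood of the diagram from that of the point cloud.

The cloud consists of $n$ independent points, such as a sample from a density or a sparse, noisy crystal. Its diagram is observed with noise, missed features and spurious features, whose levels may tend to zero polynomially in $n$. Up to an error $n^{-a}$ in total variation, the likelihood is the Poisson likelihood multiplied by an explicit pair interaction. This holds for Čech and Vietoris–Rips filtrations, in every dimension and degree, with no percolation restriction on the scale.

We obtain asymptotically exact posteriors for arbitrary priors, local asymptotic normality with an explicit Fisher information, and asymptotically optimal classifiers. We also show that without observation noise a diagram can be asymptotically singular to every Poisson model of polynomially bounded intensity.

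## 1 Introduction

Atom probe tomography records the positions of the atoms in a specimen, but it misses many of them and displaces the rest. A simple model keeps each site of a crystal with some probability and moves it by a Gaussian error. The model is much harder to use once the cloud has been reduced to its persistence diagram (PD). A PD forgets where its features came from, and the pairing of a birth with a death can depend on points that are arbitrarily far apart.

Maroulas, Nasrin and Oballe [16] made Bayesian inference possible in this setting by declaring the PD to be a Poisson point process (PP), observed with missed, displaced and spurious features. Their likelihood is a substitute for that of the data, an idea also discussed in [18]. They leave open how the likelihood of a cloud is related to the likelihood of its diagram. The same question applies to the Gibbs models of [1, 20], whose interactions are chosen by the user. It also applies to the Gaussian approximation used to compute the Fisher information of topological summaries [3].

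Existing limit theory does not answer it. Expected diagrams have densities [7] and universal limits [4], and Poisson limits arise when features are rare [19]. Persistent Betti numbers satisfy central limit theorems [12, 14, 21]. However, weak convergence of finitely many statistics does not control a likelihood or a posterior. That requires an approximation in total variation, and we know of none when the number of features is proportional to $n$.

We prove such an approximation, for an observation mechanism of the kind used in [16]. Let $\Lambda$ be the intensity measure of the observed diagram, let $I+K$ be its covariance operator, and let $A$ be the kernel of $K(I+K)^{-1}$. The likelihood of a diagram $D$ is asymptotically

$$
\text{Poisson likelihood}\times\det(I+K)^{-1/2}\exp\Big\{\frac12\iint A\;d(D-\Lambda)\,d(D-\Lambda)\Big\}.
$$

Thus the model for the cloud enters only through the first two moments of the diagram.

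The proof has two parts. The first is a normal approximation with a polynomial rate at all scales. It replaces assumptions on the decay of correlations by a deterministic estimate: cutting a complex changes the gradient of a smooth statistic of its PD by an amount proportional to the number of simplices cut. This part uses the piecewise differentiability of persistence [15] and a variant of Chatterjee's method [6].

The second part evaluates the sum over all associations between true and observed features. Our estimate is a version of McCullagh's determinantal approximation of the permanent [17], for partial matchings and with polynomial dependence on all parameters. Gaussian proofs of his result appear in [8, 22]. Han and Niles-Weed [10] use permanents and complex Gaussians to compare permutation mixtures with product measures.

Our results are:

1. Theorem 3.1, which gives the likelihood of the observed PD. It yields asymptotically exact posteriors and contiguity to the Poisson model.
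2. Theorem 3.2, which identifies the score of the PD as the linear regression of the score of the cloud on the diagram.
3. Proposition 3.1, which shows that contiguity to a regular Poisson model can fail without noise.
4. Proposition 4.1, which shows that the Poisson Bayes factor is consistent whenever any classifier is, and that the corrected Bayes factor is asymptotically optimal.

Section 2 fixes notation. Section 3 contains the model and the main theorems, Section 4 treats classification, and Section 5 discusses limitations. The main theorems are proved in the appendices.

## 2 Background

### 2.1 Persistence Diagrams

Fix a dimension $d\ge1$, a degree $k\ge0$ and a coefficient field. A cloud is a tuple $\Xi=(\xi_1,\dots,\xi_n)$ in $\mathbb R^d\cup\{\dagger\}$, where $\dagger$ marks a missing point. A simplex is a nonempty set of labels of points that are present.

**Definition 2.1.** The *value* $t_\sigma$ of a simplex $\sigma$ is its diameter in the Vietoris–Rips case, and the diameter of its smallest enclosing ball in the Čech case. Put $\mathcal K_r=\{\sigma:t_\sigma\le r\}$. The diagram $\mathcal D_X$ is the multiset of birth–death pairs $x=(x_1,x_2)$, with $x_1<x_2\le\infty$, of this filtration in degree $k$.

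Only simplices of dimension at most $k+1$ matter, and we ignore the others. We use three standard facts [9].

- **Pairing.** Order the simplices compatibly with their values and with inclusion. The finite points of $\mathcal D_X$ are the off-diagonal pairs $(t_\sigma,t_{\sigma'})$ of a matching that depends only on this order.
- **Persistent Betti numbers.** For $r\le s$, the number of points with $x_1\le r$ and $x_2>s$ is
$$\beta^{r,s}=\dim Z_k(\mathcal K_r)-\dim\big(Z_k(\mathcal K_r)\cap B_k(\mathcal K_s)\big).$$
- **Stability.** Changing all values by at most $\delta$ moves the diagram by at most $\delta$ in the bottleneck distance.

### 2.2 Poisson Point Processes

We identify a finite multiset with its counting measure. Let $\Pi_\Lambda$ be the law of the Poisson PP with finite intensity measure $\Lambda$. If $\Lambda$ and $\Lambda'$ have positive densities $\lambda$ and $\lambda'$ with respect to a measure $\gamma$, then

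$$
\frac{d\Pi_{\Lambda'}}{d\Pi_\Lambda}(D)=e^{\int(\lambda-\lambda')d\gamma}\prod_{y\in D}\frac{\lambda'(y)}{\lambda(y)}.\tag{1}
$$

**Definition 2.2.** For a PP with intensity measure $\Lambda$, let $K(y,y')$ be its pair correlation function minus one. Its *direct correlation function* is the solution $A$ of the Ornstein–Zernike equation [11]

$$
K(y,y')=A(y,y')+\int K(y,u)A(u,y')\,\Lambda(du).\tag{2}
$$

Regard $K$ as an integral operator on $L^2(\Lambda)$. Then $\sum_{y\in D}f(y)$ has variance $\langle f,(I+K)f\rangle$. For a Poisson PP, $K=A=0$.

**Definition 2.3.** Two sequences of laws are *mutually contiguous* if the same sequences of events have probability tending to zero under both.

Let $F$ be a Hilbert-valued function of independent points, and let $\delta_iF$ be $F$ minus its value when $\xi_i$ is replaced by $\dagger$. The Efron–Stein inequality [5], applied to each coordinate, gives

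$$
\mathbb E\|F-\mathbb EF\|^2\le\sum_i\mathbb E\|\delta_iF\|^2.\tag{3}
$$

The same holds if $\xi_i$ is replaced by an independent copy. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms.

## 3 Bayesian Inference

### 3.1 Model

Fix $\kappa\in(0,1]$. Let $M\ge2$ bound the parameters of the model, and let $T\in[1,M]$ be the largest scale recorded. Both may grow with $n$. Let $\gamma$ be a probability measure on the plane.

**(M1)** The points $\xi_1,\dots,\xi_n$ are independent, and $\xi_i$ has a subprobability density $f_i$ on $\mathbb R^d$.

- (i) Every unit cube contains at most $M$ points on average.
- (ii) Let $I_i$ be the segment from $\xi_i$ to its nearest neighbor if that neighbor is within distance $T$, and let $I_i=\{\xi_i\}$ otherwise. For $1\le t\le n$,
$$\sum_i\mathbb P\Big(\xi_i\ne\dagger,\ f_i(\xi_i)>t\inf_{I_i}f_i\Big)\le Mnt^{-\kappa}.$$

**(M2)** Independently, each $x\in\mathcal D_X$ is detected with probability $\alpha(x)$. If detected, it is reported at a point with law $\ell(y|x)\gamma(dy)$.

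- (i) The function $\alpha:\mathbb R^2\to[0,1]$ is $C^2$, with derivatives bounded by $M$. It vanishes on the diagonal and for $x_2\ge T$. Features with $x_2=\infty$ are not detected.
- (ii) Each $\ell(y|\cdot)$ is $C^4$ on $[-1,T+1]^2$, with derivatives of orders $0,\dots,4$ bounded by $M$.

**(M3)** The observed diagram $\mathcal D_Y$ consists of the reported points and an independent Poisson PP of spurious points with intensity measure $n\eta\gamma$, where $1/M\le\eta\le M$.

Assumptions (M2) and (M3) are a smooth version of the observation model of [16]. Assumption (M1) replaces their postulate that $\mathcal D_X$ is Poisson. We verify it for random samples in Subsection 3.2.1 and for crystals in Subsection 4.1.

Put $m(x,y)=\alpha(x)\ell(y|x)$, and let sums over $x$ range over $\mathcal D_X$. Then $\mathcal D_Y$ has intensity measure $\Lambda=\lambda\gamma$ and kernel $K$ given by

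$$
\begin{aligned}
\lambda(y)&=n\eta+\mathbb E\sum_xm(x,y),\\
\lambda(y)\lambda(y')K(y,y')&=\operatorname{Cov}\Big(\sum_xm(x,y),\sum_xm(x,y')\Big)-\mathbb E\sum_xm(x,y)m(x,y').
\end{aligned}\tag{4}
$$

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d,k,\kappa$ and may change from line to line.

**Theorem 3.1 (The likelihood of a persistence diagram).** *There are $a>0$ and $n_0$, depending only on $d,k,\kappa$, with the following property. Suppose that $n\ge n_0$ and that (M1)–(M3) hold with $M\le n^a$. Then $K$ is trace class and $M^{-C}I\le I+K\le M^CI$. Define*

$$
q(D)=\det(I+K)^{-1/2}\exp\Big\{\frac12\iint A(y,y')\,(D-\Lambda)(dy)\,(D-\Lambda)(dy')\Big\}.\tag{5}
$$

*The law $P$ of $\mathcal D_Y$ has a density $p$ with respect to $\Pi_\Lambda$, and*

$$
\int\big|p-q\,\mathbf 1_{\mathcal G}\big|\,d\Pi_\Lambda\le n^{-a}.\tag{6}
$$

*Here $\mathcal G$ is the explicit set of typical diagrams in (12). Under both $P$ and $\Pi_\Lambda$, the complement of $\mathcal G$ has probability at most $n^{-a}$, and $\mathbb E|\log q|\le M^C$.*

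The proof occupies Appendices A and B. Expanding the exponent in (5) gives a Gibbs process with pair potential $-A$. So a pairwise model, as proposed in [20], is asymptotically correct, and (2) determines its interaction.

Now consider a measurable family of models indexed by $\theta$, all satisfying the hypotheses of Theorem 3.1 with the same $\gamma$. Let $L_\theta$ and $\widehat L_\theta$ be the densities of $P_\theta$ and $q_\theta\mathbf 1_{\mathcal G_\theta}\Pi_{\Lambda_\theta}$ with respect to $\Pi_\gamma$.

**Corollary 3.1.** *For any prior $\pi$, parametric or not, let $\pi(\cdot|D)$ be the exact posterior and let $\widehat\pi(d\theta|D)\propto\widehat L_\theta(D)\pi(d\theta)$. Under the prior predictive law,*
$$\mathbb E\,d_{TV}\big(\pi(\cdot|\mathcal D_Y),\widehat\pi(\cdot|\mathcal D_Y)\big)\le n^{-a}.$$

*Proof.* For nonnegative $L$ and $\widehat L$, the total variation distance between their normalizations is at most $\int|L-\widehat L|\,d\pi\big/\int L\,d\pi$. This also holds, with $\widehat\pi$ arbitrary, when $\int\widehat L\,d\pi=0$. Integrate against the predictive density $\int L_\theta\,d\pi$ and use (6). ∎

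**Corollary 3.2.** *If $M$ is bounded as $n\to\infty$, then $P$ and $\Pi_\Lambda$ are mutually contiguous.*

*Proof.* Under both laws, the set $\mathcal G\cap\{|\log q|\le t\}$ has probability at least $1-n^{-a}-M^C/t$. On this set, (6) bounds each law by $e^t$ times the other, up to an error $e^tn^{-a}$. Let $n\to\infty$ and then $t\to\infty$. ∎

### 3.2 From the Score of the Cloud to the Score of the Diagram

Let $s_i$ be functions on $\mathbb R^d\cup\{\dagger\}$ with $|s_i|\le1$ and $\mathbb Es_i(\xi_i)=0$. For real $t$, multiply the law of each $\xi_i$ by $1+ts_i/\sqrt n$. The score of the cloud at $t=0$ is
$$\Delta=n^{-1/2}\sum_is_i(\xi_i).$$
Let $P^t$ and $\lambda^t$ be the resulting law and intensity of $\mathcal D_Y$. Put $u=\partial_t\log\lambda^t|_{t=0}$ and

$$
\widehat\Delta=\int(I+K)^{-1}u\;d(\mathcal D_Y-\Lambda),\qquad
\mathcal I=\langle u,(I+K)^{-1}u\rangle_{L^2(\Lambda)}.
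$$

We have $\operatorname{Cov}(\Delta,\int f\,d\mathcal D_Y)=\langle u,f\rangle$. Hence $\widehat\Delta$ is the orthogonal projection of $\Delta$ onto the centered linear statistics of $\mathcal D_Y$, and $\mathcal I=\operatorname{Var}\widehat\Delta\le1$.

**Theorem 3.2 (Local asymptotic normality).** *Under the hypotheses of Theorem 3.1, for each fixed $t$ and $n\to\infty$,*
$$\log\frac{dP^t}{dP}(\mathcal D_Y)=t\widehat\Delta-\frac{t^2}2\mathcal I+o_P(1).$$
*Along any subsequence on which $\mathcal I\to\mathcal I_\infty$, the law of $\widehat\Delta$ under $P$ converges to $\mathcal N(0,\mathcal I_\infty)$.*

The proof is in Appendix C. One linear statistic is therefore locally asymptotically sufficient, and the Gaussian formula for the Fisher information is asymptotically exact for the entire observed diagram. Table 1 compares the three descriptions.

| | Point cloud | Observed diagram | Poisson substitute |
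|---|---|---|---|
| Score | $\Delta$ | $\int(I+K)^{-1}u\,d(\mathcal D_Y-\Lambda)$ | $\int u\,d(\mathcal D_Y-\Lambda)$ |
| Information | $\operatorname{Var}\Delta$ | $\langle u,(I+K)^{-1}u\rangle$ | $\langle u,u\rangle$ (nominal) |

*Table 1. Asymptotic scores and Fisher informations.*

#### 3.2.1 Example

Draw $n$ independent points from a fixed density $f$ and multiply them by $n^{1/d}$. Then (M1)(i) holds whenever $f$ is bounded.

*Case I.* Suppose that $f$ is supported on a convex body, on which it is bounded above and away from zero. The ratio $f_i(\xi_i)/\inf_{I_i}f_i$ is bounded, so (M1)(ii) holds with $\kappa=1$.

*Case II.* Suppose that $f$ is compactly supported and Hölder continuous on $\mathbb R^d$ with exponent $s\le1$. Along the rescaled segment $I_i$ it varies by at most $\delta=O(Tn^{-s/d})$. The ratio exceeds $2$ only where $f<2\delta$, and this set has probability $O(\delta)$. So (M1)(ii) holds with $\kappa=s/d$ and $M=O(T)$.

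For the observation, add $\mathcal N(0,\epsilon^2I)$ noise with $\epsilon\le1/2$ to each detected feature, and take $\gamma=\mathcal N(0,T^2I)$. On $[-1,T+1]^2$,
$$\ell(y|x)\le C(T/\epsilon)^2e^{-|y-x|^2/4\epsilon^2},$$
and the derivatives in (M2)(ii) are $O(T^2\epsilon^{-6})$. We may take $\alpha=1$ wherever $x_2-x_1\ge\epsilon$ and $x_2\le T-1$.

Both theorems therefore apply with $\epsilon=\eta=1/T=n^{-a/9}$. The noise and the rate of spurious features then vanish polynomially. The recorded scales extend far beyond $(\log n)^{1/d}$, the order at which the homology of a uniform sample from a smooth convex body disappears [13].

### 3.3 The Role of the Noise

At sufficiently fine resolution, a diagram displays algebraic relations that a regular point process model does not reproduce. Such relations are studied through rigidity theory in [2]. Here a dimension count suffices.

**Proposition 3.1.** *Let $k=1$, $d\ge3$ and $\nu\ge1$, and let the $\xi_i$ be independent and uniform on a cube of volume $n$. Form $Y_n$ from $\mathcal D_X$ by moving each feature within distance $1/10$ of $(1,\sqrt2)$ by at most $n^{-3\nu}$. Other features may be altered, and points may be added, arbitrarily.*

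*Let $Z_n$ be planar PPs whose $j$th factorial moment densities are uniformly $O(n^{\nu j})$ for each fixed $j$. Then the total variation distance between the laws of $Y_n$ and $Z_n$ tends to one.*

*Proof.* For the grid $\{1,\dots,s\}^d$, the complex is the grid graph at all values in $[1,\sqrt2)$, and every unit square is filled at $\sqrt2$. So its diagram has
$$j=ds^{d-1}(s-1)-s^d+1$$
points at $(1,\sqrt2)$. Since $d/(d-1)\le3/2$, we can fix $s$ with $ds^d\le1.6j$.

Move each grid point by at most $1/100$. By stability, $j$ features remain within $1/10$ of $(1,\sqrt2)$. Their $2j$ coordinates are values of simplices. They therefore lie in a set $\mathcal V\subset\mathbb R^{2j}$ that is a finite union of Lipschitz images of a bounded subset of $\mathbb R^{ds^d}$.

The $\sqrt j\,n^{-3\nu}$-neighborhood of $\mathcal V$ has volume $O(n^{-1.2\nu j})$. The probability that it contains a $j$-tuple of distinct points of $Z_n$ is thus $O(n^{-0.2\nu j})$.

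On the other hand, the sampling cube contains order $n$ disjoint boxes of side $s+10$. With probability bounded below, a given box contains a centered perturbed grid and nothing else. The number of such boxes has variance $O(n)$ by (3), so one exists with probability tending to one. Its grid is at distance more than $2$ from the other points. Its $j$ features thus belong to $\mathcal D_X$, and they give a tuple of $Y_n$ in the neighborhood of $\mathcal V$. ∎

## 4 Classification

Consider two models satisfying the hypotheses of Theorem 3.1 with the same $\gamma$, and mark the second by a prime. Define
$$BF_0=\frac{d\Pi_\Lambda}{d\Pi_{\Lambda'}},\qquad BF=\frac{\widehat L}{\widehat L'},\qquad H^2=\int\big(\sqrt\lambda-\sqrt{\lambda'}\big)^2d\gamma,$$
with $0/0=1$. Here $BF_0$ is the Poisson Bayes factor of [16], evaluated at the true class intensities. Each rule chooses the first class when its Bayes factor exceeds one. The risk of a rule is the sum of its two error probabilities.

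**Proposition 4.1.**

1. *The risk of $BF$ exceeds the smallest risk of any rule based on $\mathcal D_Y$ by at most $2n^{-a}$.*
2. *The risk of $BF_0$ is at most $M^C/H^2$.*
3. *If $M$ is bounded, some rule based on $\mathcal D_Y$ has risk tending to zero if and only if $H\to\infty$. In that case $BF_0$ is such a rule.*

*Proof.* A rule that chooses the first class with probability $\varphi(D)$ has risk $1-\int\varphi(L-L')\,d\Pi_\gamma$. The rule $BF$ maximizes $\int\varphi(\widehat L-\widehat L')\,d\Pi_\gamma$, so the first claim follows from (6).

By (1), $\log BF_0$ is a linear statistic plus a constant. Its mean under $P$ is
$$\int\big(\lambda\log(\lambda/\lambda')-\lambda+\lambda'\big)d\gamma\ge H^2.$$
Both intensities lie in $[n/M,M^Cn]$, as noted in Appendix B. The variance is therefore at most $\|I+K\|\int\lambda\log^2(\lambda/\lambda')\,d\gamma\le M^CH^2$. Chebyshev's inequality and symmetry give the second claim.

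If $M$ and $H$ are bounded along a subsequence, (1) shows that both Poisson likelihood ratios have bounded second moments. Hence $\Pi_\Lambda$ and $\Pi_{\Lambda'}$ are mutually contiguous along it. By Corollary 3.2 so are $P$ and $P'$, which prevents the risk from tending to zero. ∎

### 4.1 A Model for Atom Probe Tomography Data

Let $d\ge2$, and let $z_1,\dots,z_n$ be the sites of a fixed periodic crystal in a large cube. Keep each site independently with a fixed positive probability, and add $\mathcal N(0,\varsigma^2I)$ noise to its position. In this subsection, constants may depend on the fixed parameters of the model.

Condition (M1)(i) is immediate. For (ii), let $r_i$ be the distance from $z_i$ to the nearest point other than $\xi_i$. For large $r\le n^{1/d}$, at least $cr^d$ other sites lie within $r/2$ of $z_i$. Hence $\mathbb P(r_i>r)\le Ce^{-cr^2}$ for $r\le n^{1/d}$.

The segment $I_i$ lies within distance $2|\xi_i-z_i|+r_i$ of $z_i$. The density ratio can exceed $t$ only if this quantity exceeds $\varsigma\sqrt{2\log t}$. For $t\le n$, that has probability at most $Ct^{-\kappa}$ for some $\kappa>0$. Our theorems thus cover body-centered and face-centered cubic crystals at every fixed level of sparsity and noise.

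This model also shows that the correction in (5) is needed.

**Proposition 4.2.** *Take the sites $\{1,\dots,s\}^d$ with no vacancies, $k=1$, and a fixed observation mechanism with $\alpha(1,\sqrt2)>0$. For every sufficiently small $\varsigma>0$, we have $\liminf_n d_{TV}(P,\Pi_\Lambda)>0$.*

*Proof.* By Lemma A.1, the gradients of $\sum_x\alpha(x)$ and $\sum_x\alpha(x)^2$ with respect to each point have bounded second moments, uniformly for $\varsigma\le1$. The Gaussian Poincaré inequality gives $\operatorname{Var}\sum_x\alpha(x)\le C\varsigma^2n$.

The unperturbed grid has at least $cn$ features at $(1,\sqrt2)$. Integrating the gradient bound in $\varsigma$ gives $\mathbb E\sum_x\alpha(x)^2\ge(c-C\varsigma)n$, with constants independent of $\varsigma$. For small $\varsigma$,
$$\operatorname{Var}|\mathcal D_Y|-\mathbb E|\mathcal D_Y|=\operatorname{Var}\sum_x\alpha(x)-\mathbb E\sum_x\alpha(x)^2\le-cn,$$
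while $\mathbb E|\mathcal D_Y|$ has order $n$.

If the distance tended to zero along a subsequence, then $(|\mathcal D_Y|-\mathbb E|\mathcal D_Y|)/\sqrt{\mathbb E|\mathcal D_Y|}$ would converge to $\mathcal N(0,1)$, with variances at most $1-c$. This contradicts Fatou's lemma. ∎

## 5 Discussion and Conclusions

For large clouds of independent points, Theorems 3.1 and 3.2 answer the question raised in [16]. At fixed resolution, the Poisson substitute correctly identifies which events are negligible and which classes can be separated. It need not give the right probabilities. The factor (5) corrects them using only the first two moments of the diagram.

The results have limitations. The exponent $a$ is small and we have not optimized it, so the theorems give no guarantee for small clouds. The moments in (4) will usually have to be simulated. Features that die at the scale of the whole cloud lie outside the recorded range. Finally, we do not determine the likelihood of a noiseless diagram, or the resolution at which the behavior in Theorem 3.1 gives way to that in Proposition 3.1.

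## Appendix A: Normal Approximation at All Scales

Assume (M1), and let $\mathcal H$ be a separable Hilbert space. Call $\phi:\mathbb R^2\to\mathcal H$ *admissible* if it is $C^2$, its derivatives of orders $0,1,2$ are bounded by $M^C$, and it vanishes on the diagonal and for $x_2\ge T$. At $x_2=\infty$, set $\phi$ and its derivatives to zero. Define

$$
U=\sum_{x\in\mathcal D_X}\phi(x),\qquad
J(u)=\sum_{x:\,x_1=u}\partial_1\phi(x)+\sum_{x:\,x_2=u}\partial_2\phi(x).
$$

Let $\mathcal A_i$ be the set of simplex values in $(0,T)$ that are taken only by simplices containing $i$. Each value belongs to at most $k+2$ of these sets.

Let $N_i$ be the number of points within distance $2T$ of $\xi_i$, with $N_i=0$ if $\xi_i=\dagger$. By independence and (M1)(i), each fixed moment of $N_i$ is at most $M^C$.

**Lemma A.1.** *Let the point $i$ move along a segment at unit speed. Then $U$ is Lipschitz, and at almost every time*

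$$
U'=\sum_{u\in\mathcal A_i}\dot u\,J(u),\qquad|\dot u|\le2,\tag{7}
$$

*where $\dot u$ is the common derivative of the simplex values equal to $u$. The formula also holds for the filtration of any fixed subcomplex, with the same $\mathcal A_i$ and $\dot u$.*

*Moreover, $\|U'\|\le M^CN^{k+1}$, where $N$ counts the points within distance $T$ of the moving point. Consequently,*

$$
\|\delta_iU\|\le M^CN_i^{k+1},\qquad\mathbb E\|U-\mathbb EU\|^2\le M^Cn.\tag{8}
$$

*Proof.* For a fixed order of the simplices, $U=\sum\phi(t_\sigma,t_{\sigma'})$ over a fixed matching. There are finitely many orders and each value is $2$-Lipschitz, so $U$ is Lipschitz.

At almost every time, $U$ and all values are differentiable, and equal values have equal derivatives. Approach such a time along a sequence on which one order is compatible with the values. That order is also compatible at the limit, so
$$U'=\sum\big(\partial_1\phi(t_\sigma,t_{\sigma'})\,\dot t_\sigma+\partial_2\phi(t_\sigma,t_{\sigma'})\,\dot t_{\sigma'}\big).$$
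Diagonal pairs contribute nothing, because $\partial_1\phi+\partial_2\phi=0$ on the diagonal. A value shared with a simplex that avoids $i$ has derivative zero. This proves (7). Each nonzero term involves a simplex that contains $i$ and has value below $T$, which gives the bound on $U'$.

If no other point is within $T$ of $\xi_i$, then $\delta_iU=0$. Otherwise, move $\xi_i$ onto its nearest neighbor. Deleting a duplicate vertex is a homotopy equivalence at every level, so this motion has the same effect on $U$ as deleting $\xi_i$. This gives the first bound in (8), and (3) gives the second. ∎

Tile $\mathbb R^d$ by cubes $\square$ of integer side $L\le n$, and delete all simplices that have vertices in different cubes. Let $U^L$ and $J^L$ refer to the remaining complex, so that $U^L=\sum_\square U(\Xi\cap\square)$. Let $N_{\rm cut}$ be the number of deleted simplices of value at most $T$.

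**Lemma A.2.** *For every cloud, $\sum_{0<u<T}\|J(u)-J^L(u)\|\le M^CN_{\rm cut}$.*

*Proof.* Let $\operatorname{rk}(r,s)$ be the rank of the $(k+1)$st boundary matrix, restricted to rows of value greater than $r$ and columns of value at most $s$. Then
$$\beta^{r,s}=\dim Z_k(\mathcal K_r)-\operatorname{rk}(-1,s)+\operatorname{rk}(r,s).$$

Delete the cut columns one at a time. Deleting $\sigma$ lowers $\operatorname{rk}(r,s)$ by the product of two indicators: that $t_\sigma\le s$, and that its restricted column lies outside the span of the remaining restricted columns. The first is nondecreasing in $s$. The second is nonincreasing in both $r$ and $s$. So the product has total variation at most $2$ along any path on which $r$ and $s$ are nondecreasing.

After these deletions the cut rows are zero, and removing them changes no rank. The same argument, applied to the $k$th boundary matrix, controls $\dim Z_k$.

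Let $\bar\beta$ be the difference between the persistent Betti functions of the two complexes. We have shown that $\bar\beta$ has total variation at most $4N_{\rm cut}$ along every such path in $\{0\le r\le s\le T\}$. For $0<u<T$,

$$
\begin{aligned}
J(u)-J^L(u)={}&\partial_1\phi(u,u)\big[\bar\beta^{u,u}-\bar\beta^{u-,u-}\big]
+\int_u^T\partial_1\partial_2\phi(u,s)\big[\bar\beta^{u,s}-\bar\beta^{u-,s}\big]ds\\
&+\int_0^u\partial_1\partial_2\phi(r,u)\big[\bar\beta^{r,u}-\bar\beta^{r,u-}\big]dr.
\end{aligned}
$$

By linearity, it suffices to check this for one feature $x$, whose Betti function is $\mathbf 1\{x_1\le r,\ s<x_2\}$. The right side is then $\partial_1\phi(x)$ at $u=x_1$, is $\partial_2\phi(x)$ at $u=x_2$, and is zero elsewhere.

Now sum over $u$, and apply the variation bound on the diagonal and on each horizontal and vertical line. ∎

**Lemma A.3.** *For some translate of the tiling,*
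$$\mathbb E\|U-U^L-\mathbb E(U-U^L)\|^2\le M^CnL^{-c}.$$

*Proof.* Translate the tiling uniformly at random, independently of the cloud, and put $F=U-U^L$. Lemma A.1, applied also within a cube, gives $\|\delta_iF\|\le M^CN_i^{k+1}$.

A point is within $T$ of a wall with probability at most $2dT/L$, so $\mathbb EN_{\rm cut}\le M^Cn/L$. Put $J_i=\sum_{u\in\mathcal A_i}\|J(u)-J^L(u)\|$. Lemma A.2 gives

$$
\sum_i\mathbb EJ_i\le M^Cn/L.\tag{9}
$$

Call $i$ *good* if $\xi_i$ is farther than $T$ from the walls, its nearest neighbor $z$ is within $T$, and $f_i(\xi_i)\le t\inf_{I_i}f_i$. For good $i$, let $\Xi^{i,\tau}$ be the cloud with $\xi_i$ replaced by $z+\tau(\xi_i-z)$. This point stays in one cube for $0\le\tau\le1$. By (7), for any $\tau_0\in(0,1]$,
$$\|\delta_iF\|\le\tau_0M^CN_i^{k+1}+2T\int_{\tau_0}^1J_i(\Xi^{i,\tau})\,d\tau.$$

Condition on the tiling and on the other points. The map $\xi_i\mapsto z+\tau(\xi_i-z)$ sends each of their Voronoi cells into itself. It is therefore injective almost everywhere, with Jacobian $\tau^d$. A change of variables gives
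$$\mathbb E\big[J_i(\Xi^{i,\tau});\ i\text{ good}\big]\le t\tau^{-d}\,\mathbb EJ_i.$$

Missing points and points with no neighbor within $T$ have $\delta_iF=0$. For the other points that are not good, use the bound on the probability of being near a wall, together with (M1)(ii) and the Cauchy–Schwarz inequality. With (9), this yields
$$\sum_i\mathbb E\|\delta_iF\|\le M^Cn\big(L^{-1}+t^{-\kappa/2}+\tau_0+t\tau_0^{-d}L^{-1}\big).$$

Take $t=L^{1/3}$ and $\tau_0=L^{-1/(3d)}$. Since $\sum_i\mathbb E\|\delta_iF\|^3\le M^Cn$, Cauchy–Schwarz gives $\sum_i\mathbb E\|\delta_iF\|^2\le M^CnL^{-c}$. Fix a translate for which this holds, and apply (3). ∎

**Proposition A.1.** *Let $V=(U-\mathbb EU)/\sqrt n$, and let $Z$ be a centered Gaussian vector with the same covariance. Let $h\in C^3(\mathcal H)$ have first and third derivatives of norm at most one. Suppose that its Hessian at each point has the form $H_0+h_0I$, with $\|H_0\|_2+|h_0|\le1$. Then*
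$$|\mathbb Eh(V)-\mathbb Eh(Z)|\le M^Cn^{-c}.$$
*The same holds for $(V,\Delta)\in\mathcal H\oplus\mathbb R$, with $\Delta$ as in Subsection 3.2.*

*Proof.* Let $L=\lceil n^{c_1}\rceil$ for a small $c_1>0$, and put $N=\lceil6ML^d\rceil$. Remove from $U^L$ the contribution of every cube with more than $N$ points. Such a cube exists with probability at most $n2^{-N}$, and $\|U^L\|\le M^Cn^{k+1}$ always.

Center the truncated sum, divide by $\sqrt n$, and call the result $\widetilde V$. By Lemma A.3, $\mathbb E\|V-\widetilde V\|^2\le M^CL^{-c}$. A Gaussian pair with the covariance of $(V,\widetilde V)$ satisfies the same bound. It therefore suffices to compare $\widetilde V$ with an independent Gaussian vector $\widetilde Z$ of the same covariance.

We have the deterministic bound $\|\delta_i\widetilde V\|\le\omega:=M^CL^Cn^{-1/2}$. Let $\mathbb E_i$ denote conditional expectation given $\xi_1,\dots,\xi_i$, and put
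$$\zeta_i=(\mathbb E_i-\mathbb E_{i-1})\widetilde V=(\mathbb E_i-\mathbb E_{i-1})\delta_i\widetilde V,\qquad\Theta=\sum_i\delta_i\widetilde V\otimes\zeta_i.$$
Then $\widetilde V=\sum_i\zeta_i$ and $\|\zeta_i\|\le2\omega$. Also, $\zeta_i$ has mean zero given all points other than $\xi_i$. In particular, $\mathbb E\Theta=\operatorname{Cov}\widetilde V$.

Set $V_\tau=\sqrt\tau\,\widetilde V+\sqrt{1-\tau}\,\widetilde Z$. The vector $V_\tau-\sqrt\tau\,\delta_i\widetilde V$ does not depend on $\xi_i$, so Taylor's formula gives
$$\mathbb E\langle\nabla h(V_\tau),\zeta_i\rangle=\sqrt\tau\,\mathbb E\langle\nabla^2h(V_\tau)\delta_i\widetilde V,\zeta_i\rangle+O(\tau\omega^3).$$
With Gaussian integration by parts in $\widetilde Z$, we obtain

$$
\frac d{d\tau}\mathbb Eh(V_\tau)=\frac12\mathbb E\operatorname{tr}\big[\nabla^2h(V_\tau)(\Theta-\mathbb E\Theta)\big]+O(n\omega^3).\tag{10}
$$

To bound the fluctuations of $\Theta$, replace $\xi_j$ by an independent copy $\xi_j'$. Let $a_i$ be the norm of the resulting change in $\delta_i\widetilde V$. For $i\ne j$, it is nonzero only if $\xi_i$ shares a cube with $\xi_j$ or $\xi_j'$, and that cube has at most $N+1$ points with labels other than $j$. Hence $\sum_ia_i\le CN\omega$.

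The vector $\zeta_i$ is unchanged for $i<j$, and changes by at most $4\omega$ for $i=j$. For $i>j$, it changes by at most $\mathbb E_i'a_i+\mathbb E_{i-1}'a_i$, where the prime adds $\xi_j'$ to the conditioning. Furthermore,
$$\mathbb E\Big(\sum_i\mathbb E_i'a_i\Big)^2\le2\,\mathbb E\sum_i(\mathbb E_i'a_i)\sum_{l\ge i}a_l\le CN^2\omega^2,$$
and likewise with $\mathbb E_{i-1}'$.

So the change in $\Theta$ has mean square at most $CN^2\omega^4$ in the trace norm. By the Efron–Stein inequality,
$$\mathbb E\|\Theta-\mathbb E\Theta\|_2^2+\operatorname{Var}(\operatorname{tr}\Theta)\le CnN^2\omega^4.$$
Thus (10) is at most $M^CL^Cn^{-1/2}$ in absolute value. Choosing $c_1$ small proves the claim.

For $(V,\Delta)$, append $\Delta$ to $\widetilde V$. Since $\delta_i\Delta$ depends only on $\xi_i$ and $|\delta_i\Delta|\le2/\sqrt n$, every estimate remains valid. ∎

## Appendix B: Proof of Theorem 3.1

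We first estimate a Gaussian integral. Put $\mathsf e(z)=(1+z)e^{-z}$. For a real matrix $B$, let
$$W=\begin{pmatrix}0&B\\B^{\mathsf T}&0\end{pmatrix}=W_+-W_-$$
be the decomposition into positive and negative parts. Let $w=w_++\mathrm iw_-$, where $w_\pm\sim\mathcal N(0,W_\pm)$ are independent. Then $\mathbb Eww^{\mathsf T}=W$.

Let $F$ be a polynomial times the exponential of a linear form. For real vectors $z$ and $b$,

$$
\mathbb EF(z+w)=e^{-b^{\mathsf T}Wb/2}\,\mathbb E\big[F(z-Wb+w)e^{b^{\mathsf T}w}\big].\tag{11}
$$

This is immediate for exponentials, and the general case follows by differentiation.

**Lemma B.1.** *There is an absolute constant $c_0>0$ such that the following holds for large $n$ and $2\le R\le n^{c_0}$. Suppose that $B$ has at most $Rn$ rows and columns in total, each of Euclidean norm at most $R/\sqrt n$. Suppose also that $\|B\|\le1-1/R$ and $\|B\|_1\le R$. Let $g$ be a real vector indexed by the rows, with $\|g\|_\infty\le R/\sqrt n$, and put $\hat g=(g,0)$. Then*

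$$
\mathbb E\prod_j\mathsf e(\hat g_j+w_j)=\big(1+O(n^{-1/16})\big)\det(I-BB^{\mathsf T})^{-1/2}\exp\Big\{-\frac12g^{\mathsf T}(I-BB^{\mathsf T})^{-1}g\Big\}.
$$

*Proof.* Let $b=(I+W)^{-1}\hat g$, so that $|b|\le R^C$. The identity $b=\hat g-Wb$ gives $\|b\|_\infty\le R^C/\sqrt n$.

Put $F_0(z)=\prod_j\mathsf e(z_j)e^{z_j^2/2}$. By (11), the expectation in the lemma equals
$$e^{-b^{\mathsf T}(I+W)b/2}\,\mathbb E\big[F_0(b+w)e^{-w^{\mathsf T}w/2}\big].$$
The vectors $w_+$ and $w_-$ are orthogonal, so $w^{\mathsf T}w=|w_+|^2-|w_-|^2$ is real. The last factor is therefore a Gaussian change of measure, and we obtain
$$\det(I+W)^{-1/2}\,e^{-\hat g^{\mathsf T}(I+W)^{-1}\hat g/2}\;\widetilde{\mathbb E}F_0(b+w).$$
Under the new measure, $w_\pm$ are independent with covariances $W_\pm(I\pm W_\pm)^{-1}$. By the Schur complement formula, the prefactor is the expression in the lemma. It remains to show that $\widetilde{\mathbb E}F_0(b+w)=1+O(n^{-1/16})$.

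Both covariances are at most $R|W|$, so their traces are at most $2R^2$. Their diagonal entries are at most $R^2/\sqrt n$, because $|W|_{jj}^2\le(W^2)_{jj}$. By Gaussian tail bounds, the event
$$\Omega=\{\|w\|_\infty\le n^{-1/8},\ |w|^2\le n^{1/16}\}$$
fails with probability at most $\exp(-n^{1/16}/R^C)$. Since $\log\mathsf e(z)+z^2/2=O(|z|^3)$ near zero, $F_0(b+w)=1+O(n^{-1/16})$ on $\Omega$.

The inequality $|1+z|^2\le e^{2\operatorname{Re}z+|z|^2}$ gives $|F_0(b+w)|\le e^{|b+w_+|^2}$ everywhere. The covariance of $w_+$ has norm at most $\frac12-\frac1{4R}$, so
$$\widetilde{\mathbb E}\exp\Big\{\Big(1+\frac1{4R}\Big)|b+w_+|^2\Big\}\le e^{R^C}.$$
By Hölder's inequality, $\Omega^c$ contributes at most $\exp(R^C-n^{1/16}/R^C)$. This is negligible when $c_0$ is small. ∎

*Proof of Theorem 3.1.* Put $\rho=n^{b_0}$ and assume $M\le\rho$. We choose $b_0$, and then $a$, at the end.

**Step 1: Hilbert space coordinates.** Let $\mathcal H$ be the Sobolev space $H^4(\mathbb R^2)$, and let $e_x\in\mathcal H$ represent evaluation at $x$. The map $x\mapsto e_x$ is $C^2$ with bounded derivatives, because $\int_{\mathbb R^2}|z|^4(1+|z|^2)^{-4}dz<\infty$. Hence $\phi(x)=\alpha(x)e_x$ is admissible. So is $\phi\otimes\phi$, with values in the Hilbert–Schmidt operators.

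Let $\psi_0(y)$ be $\ell(y|\cdot)$ multiplied by a smooth cutoff that equals one on $[0,T]^2$ and is supported in $(-1,T+1)^2$. Then $m(x,y)=\langle\phi(x),\psi_0(y)\rangle$ for every feature $x$, and $\|\psi_0\|\le M^C$.

From now on, discard the features with $x_2\ge T$. The expected number remaining is at most $\sum_i\mathbb EN_i^{k+1}\le M^Cn$. Thus $n/M\le\lambda\le M^Cn$, and $\psi=n\psi_0/\lambda$ has norm at most $M^C$.

Let $V$ be as in Proposition A.1, with covariance $\Sigma$. Define

$$
S_X=\frac1n\sum_x\phi(x)\otimes\phi(x),\qquad S=\mathbb ES_X,\qquad\Gamma=\frac1n\int\psi\otimes\psi\,d\Lambda.
$$

For a diagram $D$, put $G=n^{-1/2}\int\psi\,d(D-\Lambda)$ and $\Gamma_D=n^{-1}\int\psi\otimes\psi\,dD$. The set of typical diagrams is

$$
\mathcal G=\big\{D:\ \|G\|\le\rho,\ \ \|\Gamma_D-\Gamma\|_2\le\rho/\sqrt n,\ \ |D|\le\rho n\big\}.\tag{12}
$$

Similarly, let $\mathcal E$ be the event that $\|V\|\le\rho$, $\|S_X-S\|_2\le\rho/\sqrt n$ and $|\mathcal D_X|\le\rho n$.

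Define $\Psi:\mathcal H\to L^2(\Lambda)$ by $\Psi v=n^{-1/2}\langle v,\psi(\cdot)\rangle$. Then $\Psi^*\Psi=\Gamma$, and (4) reads $K=\Psi(\Sigma-S)\Psi^*$. By (8), $\|K\|_1\le M^C$.

The kernel of $\Psi S\Psi^*$ is symmetric and nonnegative. Its integral in $y'$ against $\Lambda$ is
$$\lambda(y)^{-1}\,\mathbb E\sum_x\alpha(x)m(x,y)\le1-n\eta/\lambda(y)\le1-M^{-C}.$$
Schur's test gives $I+K\ge I-\Psi S\Psi^*\ge M^{-C}I$. It follows that $\|(I+\Gamma Q)^{-1}\|\le M^C$ for both $Q=-S$ and $Q=\Sigma-S$, since
$$(I+\Gamma Q)^{-1}=I-\Psi^*(I+\Psi Q\Psi^*)^{-1}\Psi Q.$$

Apply the variance formula of Subsection 2.2 to each coordinate. Under both $P$ and $\Pi_\Lambda$, it gives $\mathbb E\|G\|^2+n\mathbb E\|\Gamma_D-\Gamma\|_2^2\le M^C$. With (8) and Markov's inequality, this yields

$$
P(\mathcal G^c)+\Pi_\Lambda(\mathcal G^c)+\mathbb P(\mathcal E^c)\le M^C/\rho.\tag{13}
$$

**Step 2: A Gaussian identity.** For either choice of $Q$, write $R_Q=(I+\Gamma Q)^{-1}$ and

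$$
q(v,Q)=\det(I+\Gamma Q)^{-1/2}\exp\Big\{\frac12\langle G,QR_QG\rangle+\langle v,R_QG\rangle-\frac12\langle v,R_Q\Gamma v\rangle\Big\}.
$$

For $Q=\Sigma-S$, the solution of (2) is $A(y,y')=n^{-1}\langle\psi(y),QR_Q\psi(y')\rangle$. Hence $q=q(0,\Sigma-S)$ and $|\log q|\le M^C(1+\|G\|^2)$. This proves the bound on $\mathbb E|\log q|$.

Write $q_v=q(v,-S)$. Both quadratic terms in its exponent are nonpositive, so

$$
q_v\le\exp\big\{M^C(1+\|G\|\|v\|)\big\}.\tag{14}
$$

For $Z\sim\mathcal N(0,\Sigma)$, we claim that

$$
\mathbb E\,q_{v+Z}=q(v,\Sigma-S).\tag{15}
$$

In finite dimension, with $\Gamma$ invertible, $q(v,Q)$ is the ratio of the densities of $\mathcal N(\Gamma v,\Gamma+\Gamma Q\Gamma)$ and $\mathcal N(0,\Gamma)$ at $G$. Then (15) is the convolution rule for Gaussians. In general, project onto increasing finite-dimensional subspaces and add to $\Gamma$ a multiple of the identity whose trace tends to zero. The identity passes to the limit by trace norm continuity and (14).

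**Step 3: The likelihood given the true diagram.** Fix a cloud in $\mathcal E$ and a vector $v$ with $\|v\|\le2\rho^2$. Change the intensity of the spurious points to
$$\eta_v(y)=n\eta+\sqrt n\,\langle v-V,\psi_0(y)\rangle,$$
which is at least $n\eta/2$ when $b_0$ is small. Given the cloud, the observed diagram then has intensity
$$\lambda_v=\lambda\big(1+n^{-1/2}\langle v,\psi\rangle\big).$$
Let $p_{X,v}$ be its density with respect to $\Pi_\Lambda$. The choice $v=V$ changes nothing, so $p_{X,V}$ is defined for every cloud and $p=\mathbb Ep_{X,V}$. We claim that

$$
p_{X,v}(D)=\big(1+O(\rho^Cn^{-c})\big)\,q_v(D)\qquad\text{for all }D\in\mathcal G.\tag{16}
$$

Let $B_{xy}=m(x,y)/\lambda_v(y)$ for $x\in\mathcal D_X$ and $y\in D$. Denote its row sums by $r_x$ and its column sums by $c_y=1-\eta_v(y)/\lambda_v(y)$. Sum over the partial matchings $\mu$ between true and observed features. The density with respect to $\Pi_{\lambda_v\gamma}$ is

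$$
e^{\sum_x\alpha(x)}\sum_\mu\prod_{(x,y)\in\mu}B_{xy}\prod_{x\text{ unmatched}}(1-\alpha(x))\prod_{y\text{ unmatched}}(1-c_y).
$$

By Wick's formula, the sum over $\mu$ equals $\mathbb E\prod_x(1-\alpha(x)+w_x)\prod_y(1-c_y+w_y)$. Apply (11) with $b=(-1,\dots,-1)$. The density becomes exactly
$$\mathbb E\prod_j\mathsf e(\hat g_j+w_j),\qquad g_x=r_x-\alpha(x).$$

To apply Lemma B.1, put $\psi_v=n\psi_0/\lambda_v$, and define $\Phi:\mathcal H\to\mathbb R^{\mathcal D_X}$ by $(\Phi z)_x=n^{-1/2}\langle\phi(x),z\rangle$. Then $\Phi^*\Phi=S_X$. Since $\alpha(x)=n^{-1}\langle\phi(x),\int\psi\,d\Lambda\rangle$, we have $g=\Phi G_v$ and $BB^{\mathsf T}=\Phi\Gamma_v\Phi^*$, where

$$
\begin{aligned}
G_v&=n^{-1/2}\Big(\int\psi_v\,dD-\int\psi\,d\Lambda\Big)=G-\Gamma v+O(\rho^Cn^{-1/2}),\\
\Gamma_v&=n^{-1}\int\psi_v\otimes\psi_v\,dD=\Gamma+O(\rho^Cn^{-1/2}).
\end{aligned}
$$

The second error is in the Hilbert–Schmidt norm. In particular, $\|g\|_\infty\le\rho^C/\sqrt n$.

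The matrix $B$ has at most $2\rho n$ rows and columns, and its entries lie in $[0,M^C/n]$. The factorization $B_{xy}=n^{-1}\langle\phi(x),\psi_v(y)\rangle$ gives $\|B\|_1\le\rho^C$. Schur's test gives
$$\|B\|^2\le\max_xr_x\,\max_yc_y\le(1+\rho^Cn^{-1/2})(1-M^{-C}).$$
So Lemma B.1 applies with $R=\rho^C$ when $b_0$ is small. Up to a factor $1+O(n^{-1/16})$, the density equals
$$\det(I-\Gamma_vS_X)^{-1/2}\exp\Big\{-\frac12\big\langle G_v,S_X(I-\Gamma_vS_X)^{-1}G_v\big\rangle\Big\}.$$

We have $\|\Gamma_vS_X-\Gamma S\|_1\le\rho^Cn^{-1/2}$ and $\|(I-\Gamma S)^{-1}\|\le M^C$. Hence replacing $(G_v,\Gamma_v,S_X)$ by $(G-\Gamma v,\Gamma,S)$ changes the logarithm of this expression by $O(\rho^Cn^{-1/2})$. Finally, (1) and Taylor's formula give
$$\log\frac{d\Pi_{\lambda_v\gamma}}{d\Pi_\Lambda}(D)=\langle v,G\rangle-\frac12\langle v,\Gamma v\rangle+O(\rho^Cn^{-1/2}).$$
Multiplying the two factors, and using $I+\Gamma SR_{-S}=R_{-S}$, proves (16).

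By (13), $\mathcal E$ is nonempty once $\rho>M^C$. Each $p_{X,v}$ is a probability density, so (16) also implies

$$
\int_{\mathcal G}q_v\,d\Pi_\Lambda\le2\qquad\text{for }\|v\|\le2\rho^2.\tag{17}
$$

**Step 4: Averaging over the cloud.** Fix a smooth function $\chi_0$ with values in $[0,1]$, equal to one on $[0,1]$ and to zero on $[4,\infty)$. Put $\chi(v)=\chi_0(\|v\|^2/\rho^4)$. By (13), (16) and (17),

$$
\int\big|p-\mathbf 1_{\mathcal G}\,\mathbb E[\chi(V)q_V]\big|\,d\Pi_\Lambda\le M^C/\rho+\rho^Cn^{-c}.\tag{18}
$$

For measurable $F$ with $|F|\le1$, put $h(v)=\chi(v)\int_{\mathcal G}Fq_v\,d\Pi_\Lambda$. The function $v\mapsto\log q_v$ is quadratic. Its gradient is at most $\rho^C$ for $D\in\mathcal G$ and $\|v\|\le2\rho^2$, and its Hessian has Hilbert–Schmidt norm at most $M^C$. The Hessian of $\chi$ is an operator of rank at most one plus a multiple of $I$.

By (17), $\rho^{-C}h$ therefore satisfies the hypotheses of Proposition A.1. Taking the supremum over $F$ gives

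$$
\int_{\mathcal G}\big|\mathbb E[\chi(V)q_V]-\mathbb E[\chi(Z)q_Z]\big|\,d\Pi_\Lambda\le\rho^Cn^{-c}.\tag{19}
$$

Since $\operatorname{tr}\Sigma\le M^C$, we have $\mathbb E\exp(\|Z\|^2/M^C)\le2$. If $\rho$ exceeds a sufficiently large power of $M$, then (14) gives

$$
\mathbb E[(1-\chi(Z))q_Z]\le e^{-\rho}\qquad\text{on }\mathcal G.\tag{20}
$$

Combining (18)–(20) with (15), we find
$$\int|p-q\mathbf 1_{\mathcal G}|\,d\Pi_\Lambda\le M^C/\rho+\rho^Cn^{-c}+e^{-\rho}.$$
Choose $b_0$ so small that Step 3 applies and $\rho^Cn^{-c}\le n^{-c/2}$. Then choose $a$ sufficiently small in terms of $b_0$, $c$ and $C$. For large $n$, this bound and (13) are both at most $n^{-a}$. ∎

## Appendix C: Proof of Theorem 3.2

*Proof.* The likelihood ratio of the cloud is $\mathcal L=\prod_i(1+ts_i(\xi_i)/\sqrt n)$. The density of $P^t$ with respect to $\Pi_\Lambda$ is $p^t=\mathbb E[\mathcal Lp_{X,V}]$.

Put $r(z)=\exp(tz-\frac12t^2\operatorname{Var}\Delta)$. We have $\mathbb E\mathcal L^2\le e^{t^2}$, and Hoeffding's lemma gives $\mathbb Er(\Delta)^2\le e^{2t^2}$. Taylor's formula shows that $\log\mathcal L-\log r(\Delta)\to0$ in $L^2$. Consequently,
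$$\mathbb E|\mathcal L-\tilde r(\Delta)|\to0,\qquad\text{where }\tilde r(z)=\chi_0(z^2/\log\rho)\,r(z).$$

The function $\tilde r$ and its first three derivatives are uniformly $n^{o(1)}$. We may therefore insert the factor $\tilde r(\Delta)$ in the derivation of (18) and (19), using Proposition A.1 for $(V,\Delta)$. Let $(Z,Z_0)$ be the corresponding Gaussian pair. By (17), the cutoff in $\tilde r$ can then be removed, and
$$\int\big|p^t-\mathbf 1_{\mathcal G}\,\mathbb E[r(Z_0)\chi(Z)q_Z]\big|\,d\Pi_\Lambda\to0.$$

Weighting by $r(Z_0)$ translates $Z$ by $tv_*$, where $v_*=\mathbb E[\Delta V]$ has norm at most $M^C$. For large $n$, (20) also holds for the translated vector. With $Q=\Sigma-S$, identity (15) gives

$$
\int\big|p^t-\mathbf 1_{\mathcal G}\,q(tv_*,Q)\big|\,d\Pi_\Lambda\to0.\tag{21}
$$

Given the cloud, the intensity of $\mathcal D_Y$ is $\lambda(1+\Psi V)$. Hence $u=\Psi v_*$. Since $(I+K)^{-1}\Psi=\Psi(I+Q\Gamma)^{-1}$, we get
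$$\widehat\Delta=\langle v_*,R_QG\rangle,\qquad\mathcal I=\langle v_*,R_Q\Gamma v_*\rangle.$$
Thus $q(tv_*,Q)=q\exp(t\widehat\Delta-t^2\mathcal I/2)$. The exponent is tight under $P$, because $\operatorname{Var}\widehat\Delta=\mathcal I\le1$. The expansion of the log-likelihood ratio now follows from (6) and (21).

Finally, $dP^t/dP=\mathbb E[\mathcal L\mid\mathcal D_Y]$ has mean one and a bounded second moment. Along a subsequence with $\mathcal I\to\mathcal I_\infty$, every weak limit point of $\widehat\Delta$ therefore has moment generating function $e^{t^2\mathcal I_\infty/2}$. This identifies the limit as $\mathcal N(0,\mathcal I_\infty)$. ∎
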